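\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pn}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\underline}

\title[Convergence to the QSD: a short proof]{A short proof of the convergence to the QSD of a decreasing step Euler scheme with redistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panloup and Reygner proved that the occupation measure of a decreasing step Euler scheme, restarted from its own past whenever it leaves a bounded domain, converges almost surely to the quasistationary distribution (QSD) of the underlying elliptic diffusion, and that the frequency of restarts converges to the rate of survival. We give a short proof of this theorem. One barrier function replaces the coupling with a reflected Brownian motion, and a sign argument for the Green operator replaces the ODE method. No exit time has to be approximated, and two of the three conditions on the steps are no longer needed.
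\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}

Let $B$ be a Brownian motion in $\R^d$, $d\ge1$, and consider the diffusion
\begin{equation}\label{eq:SDE}
 \dd Y_t=b(Y_t)\,\dd t+\sigma(Y_t)\,\dd B_t,
\end{equation}
with generator $L=b\cdot\nabla+\frac12\operatorname{tr}(\sigma\sigma^\top\nabla^2)$, killed at its exit time $\tau_D$ from a set $D$. Our hypotheses on these data are those of~\cite{PR}.
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$]
 \item\label{H1} The set $D\subset\R^d$ is open, nonempty, bounded and connected, and $\partial D$ is of class $\C^2$.
 \item\label{H2} The maps $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are bounded and Lipschitz continuous, and $\sigma\sigma^\top\ge c_0I$ for some $c_0>0$.
\end{enumerate}
The killed diffusion then has exactly one \emph{quasistationary distribution}~\cite{CCV}, that is, one probability measure $\mu^\star$ on $D$ with $\PP_{\mu^\star}(Y_t\in\cdot\mid t<\tau_D)=\mu^\star$ for all $t\ge0$. Under $\PP_{\mu^\star}$ the time $\tau_D$ is exponential~\cite[Theorem~2.2]{CMM}, and its parameter $\lambda^\star>0$ is the \emph{rate of survival}.

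Aldous, Flannery and Palacios~\cite{AFP} proposed to compute the QSD of a finite chain by restarting it, after each killing, from its own occupation measure. The method was justified on compact spaces by Bena\"im, Cloez and Panloup~\cite{BCP}, and for the diffusion~\eqref{eq:SDE} by Bena\"im, Champagnat and Villemonais~\cite{BCV}. Panloup and Reygner~\cite{PR} combined it with the decreasing step discretization of Lamberton and Pag\`es~\cite{LP}, and obtained an algorithm which can be simulated and has no asymptotic bias. The proofs in~\cite{BCP,BCV,PR}, like the recent analysis of reducible chains in~\cite{BBG}, show that a sequence of empirical measures is an asymptotic pseudo-trajectory of a measure-valued ODE. The aim of this note is to prove the main theorem of~\cite{PR} by a more direct route.

\subsection{The numerical scheme and the main statement}

Fix positive steps $(\gamma_n)_{n\ge1}$ and write $\Gamma_n=\gamma_1+\dots+\gamma_n$, $\Gamma_0=0$. Starting from $X_0=x_0\in D$, set for $n\ge1$
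\[
 X_n^-=X_{n-1}+\gamma_nb(X_{n-1})+\sigma(X_{n-1})(B_{\Gamma_n}-B_{\Gamma_{n-1}}),\qquad \theta_n=\one_{\{X_n^-\notin D\}}.
\]
If $\theta_n=0$, then $X_n=X_n^-$. If $\theta_n=1$, then $X_n$ is drawn from a \emph{redistribution measure} $\pn_n$, which is a probability measure on $D$ depending measurably on $(X_0,\dots,X_{n-1})$. The occupation measure and the number of redistributions are
\[
 \mu_n=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\delta_{X_{k-1}},\qquad N_n=\sum_{k=1}^n\theta_k .
\]
We assume the following; note that the basic choice $\pn_n=\mu_n$ is allowed.
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$,start=3]
 \item\label{H3} $\gamma_n\to0$ and $\Gamma_n\to+\infty$.
 \item\label{H4} For each Lipschitz function $g:D\to\R$, almost surely $\pn_n(g)-\mu_n(g)\to0$.
\end{enumerate}

\begin{theo}[Convergence to the QSD]\label{theo:main}
Assume \ref{H1}--\ref{H4}, and let $f:D\to\R$ be bounded and measurable. Then, almost surely,
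\[
 \lim_{n\to+\infty}\mu_n(f)=\mu^\star(f)\qquad\text{and}\qquad\lim_{n\to+\infty}\frac{N_n}{\Gamma_n}=\lambda^\star .
\]
\end{theo}

This contains Theorems~1.1 and~1.2 of~\cite{PR}, where it is assumed in addition that $\sum_n\gamma_n^q<+\infty$ for some $q>1$ and that $\sup_n\gamma_n/\gamma_{n+1}<+\infty$. The convergence in distribution of $X_n$, which~\cite{PR} deduces from these theorems by a separate argument, is not treated here.

The proof has three parts. We describe them below, together with the ideas that they borrow.

\medskip
$\rhd$ \emph{Number of redistributions.} In~\cite{PR}, the time spent near $\partial D$ is controlled by a time change and a coupling with a discretely reflected Brownian motion. We only need $\mu_n$ to keep some mass away from $\partial D$. This follows by averaging the generator along the scheme, as in~\cite{LP}, on the exponential barrier of Hopf's lemma: each redistribution increases the barrier, so the jump terms have a sign. Lyapunov functions built on the distance to the boundary are also used for Fleming--Viot systems, see for instance~\cite{JM}.

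\medskip
$\rhd$ \emph{Rough test functions.} We bound $\limsup_n\mu_n(|g|)$ by an $L^p$ norm of $g$. This rests on a density estimate for Euler schemes on arbitrary grids, of a type which goes back to Gy\"ongy and Krylov~\cite[Theorem~4.2]{GK}. We prove it directly, by the method of freezing the coefficients over a short time due to Fournier and Printems~\cite{FP}; see also~\cite{Rom}.

\medskip
$\rhd$ \emph{Identification of the limit.} Let $A$ be the Green operator of the killed diffusion, which is also central in~\cite{BCV,PR}. Using $Af$ as a test function, we find
\[
 \Gamma_n\mu_n(f)=\sum_{k=1}^n\theta_k\,\mu_k(Af)+o(\Gamma_n).
\]
The weights $\theta_k$ are nonnegative, so $\liminf_n\mu_n(Af)\ge0$ implies $\liminf_n\mu_n(f)\ge0$. If $\mu^\star(f)>0$, we check that $\liminf_n\mu_n(A^mf)\ge0$ for some $m$, and apply this implication $m$ times. A related argument, which places a set of limit measures in the convex hull of its own image, is used by Bertoin and Minchev~\cite{BM} for finite chains with relocations.

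\subsection{Notation and classical results}

Throughout, \ref{H1}--\ref{H4} are in force and $p=4d$. The letter $C$ stands for deterministic constants depending only on $D$, $b$ and $\sigma$. The symbols $o(\cdot)$ and $O(\cdot)$, applied to random sequences, are meant almost surely as $n\to+\infty$. Functions on $D$ are extended by $0$ when needed.

Let $\F_n$ be generated by $(B_s)_{s\le\Gamma_n}$ and $X_0,\dots,X_n$, and let $\F_n^-$ be generated by $(B_s)_{s\le\Gamma_n}$ and $\F_{n-1}$. By construction, the increments of $B$ after $\Gamma_n$ are independent of $\F_n$, and on $\{\theta_n=1\}$ the law of $X_n$ given $\F_n^-$ is $\pn_n$. For $f$ bounded and measurable and $x\in D$, put
\[
 P_tf(x)=\E_x\big[f(Y_t)\one_{\{t<\tau_D\}}\big],\qquad Af(x)=\int_0^{+\infty}P_tf(x)\,\dd t=\E_x\Big[\int_0^{\tau_D}f(Y_t)\,\dd t\Big].
\]
We use three known results, none of which concerns the scheme.

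\begin{enumerate}[label=(F\arabic*),leftmargin=*]
 \item\label{F1} \emph{Strong law for martingales} \cite[\S\S12.13--12.14]{Wil}. If $M$ is a square integrable martingale and $\langle M\rangle_n=O(r_n)$ for a random sequence $r_n\to+\infty$, then $M_n=o(r_n)$.

 \item\label{F2} \emph{Dirichlet problem.} For $f$ bounded and measurable, $Af$ is the unique $u\in W^{2,p}(D)\cap W_0^{1,p}(D)$ with $Lu=-f$ almost everywhere. Existence and uniqueness are given by~\cite[Theorem~9.15]{GT}. It\^o's formula for Sobolev functions~\cite[Theorem~2.10.1]{Kry} gives $\sup_x\E_x[\tau_D]<+\infty$ (take $f=1$) and then $u=Af$. Since $p>d$, the function $Af$ extends to a Lipschitz function on $\overline D$ vanishing on $\partial D$, and it is a limit of functions of $\C_c^\infty(\R^d)$, both in $W^{2,p}(D)$ and uniformly on $\overline D$ \cite[Theorems~7.25 and~7.26]{GT}.

 \item\label{F3} \emph{Convergence of the conditioned diffusion} \cite[Theorem~3.1 and \S3.2]{CCV}. For $f$ bounded and measurable, $P_tf/P_t1\to\mu^\star(f)$ uniformly on $D$ as $t\to+\infty$.
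\end{enumerate}
The last result is the one from which the existence and uniqueness of $\mu^\star$ are obtained in~\cite{BCV,PR}.

\subsection{Organization of the article}

Section~\ref{sec:jumps} bounds the number of redistributions and Section~\ref{sec:Lp} proves the $L^p$ bound. Theorem~\ref{theo:main} is deduced in Section~\ref{sec:proof}.

\section{Number of redistributions}\label{sec:jumps}

\begin{lem}[Barrier]\label{lem:barrier}
There are $V\in\C^2_c(\R^d)$ and $K>0$ such that
\[
 V>0\ \text{ on }D,\qquad V\le0\ \text{ outside }D,\qquad LV\ge1-KV\ \text{ on }D.
\]
\end{lem}

\begin{proof}
By \ref{H1}, there is $\rho\in\C^2_c(\R^d)$ with $D=\{\rho>0\}$ and $\nabla\rho\ne0$ on $\partial D$: glue local defining functions with a partition of unity. Set $V=e^{\kappa\rho}-1$. On $\partial D$ we have $LV=\kappa L\rho+\frac12\kappa^2|\sigma^\top\nabla\rho|^2$, which exceeds $2$ if $\kappa$ is large. Then $LV>1$ on an open neighbourhood of $\partial D$. The rest of $D$ is compact, so $LV$ is bounded there and $V$ has a positive lower bound. Any large $K$ is therefore suitable.
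\end{proof}

We fix such $V$ and $K$. This section is devoted to the following estimates.

\begin{prop}[Mass in the interior and number of redistributions]\label{prop:jumps}
Almost surely,
\[
 \liminf_{n\to+\infty}\mu_n(V)\ge\frac1K\qquad\text{and}\qquad\limsup_{n\to+\infty}\frac{N_n}{\Gamma_n}\le\Lambda:=K^2\|V\|_\infty .
\]
\end{prop}

\subsection{Averages along the scheme}

\begin{lem}[Two laws of large numbers]\label{lem:balance}
For $\phi\in\C_c^2(\R^d)$ and for Lipschitz $g:D\to\R$,
\begin{gather}
 \Gamma_n\mu_n(L\phi)+\sum_{k=1}^n\theta_k\big(\phi(X_k)-\phi(X_k^-)\big)=o(\Gamma_n),\label{eq:balance}\\
 \sum_{k=1}^n\theta_k\,g(X_k)=\sum_{k=1}^n\theta_k\,\mu_k(g)+o(\Gamma_n+N_n).\label{eq:restart}
\end{gather}
\end{lem}

\begin{proof}
Let $\xi_k=\phi(X_k^-)-\phi(X_{k-1})$. The coefficients are bounded and $\nabla\phi$, $\nabla^2\phi$ are bounded and uniformly continuous. Hence Taylor's formula gives
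\[
 \E[\xi_k\mid\F_{k-1}]=\gamma_kL\phi(X_{k-1})+o(\gamma_k),\qquad\E[\xi_k^2\mid\F_{k-1}]=O(\gamma_k),
\]
with deterministic bounds on the remainders. By \ref{F1}, $\sum_{k\le n}\xi_k=\Gamma_n\mu_n(L\phi)+o(\Gamma_n)$. Now~\eqref{eq:balance} follows, because
\[
 \sum_{k=1}^n\xi_k+\sum_{k=1}^n\theta_k\big(\phi(X_k)-\phi(X_k^-)\big)=\phi(X_n)-\phi(X_0)
\]
is bounded.

Next, $\sum_{k\le n}\theta_k(g(X_k)-\pn_k(g))$ is a martingale for $(\F_{n+1}^-)_{n\ge0}$, with bracket at most $\|g\|_\infty^2N_n$. It is thus $o(\Gamma_n+N_n)$ by \ref{F1}. So is $\sum_{k\le n}\theta_k(\pn_k(g)-\mu_k(g))$, by \ref{H4}. This proves~\eqref{eq:restart}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jumps}}

Take $\phi=V$ in~\eqref{eq:balance}. Since $V(X_k^-)\le0$ when $\theta_k=1$, and $LV\ge1-KV$ on $D$, we get
\begin{equation}\label{eq:V}
 \Gamma_n+\sum_{k=1}^n\theta_kV(X_k)\le K\Gamma_n\mu_n(V)+o(\Gamma_n).
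\end{equation}
The sum is nonnegative, which proves the first estimate. By this estimate and~\eqref{eq:restart}, the sum is in fact at least $N_n/K-o(\Gamma_n+N_n)$. Thus~\eqref{eq:V} yields
\[
 N_n/K\le K\|V\|_\infty\Gamma_n+o(\Gamma_n+N_n),
\]
and the second estimate follows.\qed

\begin{rk}[Tightness]
Although we do not need it, \eqref{eq:balance} also gives the tightness result of~\cite[Proposition~2.1]{PR}, which requires neither \ref{H4} nor continuity of the coefficients. For small $\eps>0$, choose a convex $G\in\C^2(\R)$ with $G(0)=0$, $0\le G'\le2\eps$ and $G''=1$ on $[0,\eps]$. Redistributions do not decrease $\phi=G\circ\rho$, and $L\phi\ge C^{-1}\one_{\{\rho\le\eps\}}-C\eps$ on $D$. Hence $\limsup_n\mu_n(\{\rho\le\eps\})\le C^2\eps$ almost surely.
\end{rk}

\section{An $L^p$ bound on the occupation measure}\label{sec:Lp}

\begin{prop}[$L^p$ bound]\label{prop:Lp}
For each bounded and measurable $g:D\to\R$, almost surely,
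\[
 \limsup_{n\to+\infty}\mu_n(|g|)\le C\|g\|_{L^p(D)} .
\]
\end{prop}

We first consider the scheme without redistribution, and then cut the path of $(X_n)$ into pieces which contain no redistribution.

\subsection{The scheme without redistribution}

Given a grid $0=t_0<t_1<\cdots$ tending to $+\infty$, let $\un u$ be the last grid point in $[0,u]$. For $x\in\R^d$, define
\[
 \bar Y_t=x+\int_0^tb(\bar Y_{\un u})\,\dd u+\int_0^t\sigma(\bar Y_{\un u})\,\dd B_u .
\]

\begin{lem}[Density estimate on any grid]\label{lem:density}
For every grid, every $x\in\R^d$, every $t\in(0,1]$ and every measurable $g\in L^p(\R^d)$,
\[
 |\E[g(\bar Y_t)]|\le Ct^{-1/8}\|g\|_p .
\]
\end{lem}

\begin{proof}
It suffices to treat $g\in\C_c^\infty(\R^d)$ with $\|g\|_p=1$. Indeed, by duality, the law of $\bar Y_t$ then has a density whose $L^{p/(p-1)}$ norm is at most $Ct^{-1/8}$.

Let $H_s$ be the convolution with the Gaussian law $\mathcal N(0,sI)$, and let $h_s=\partial_sH_sg=\frac12\Delta H_sg$. Then $g=H_tg-\int_0^th_s\,\dd s$. Since $d/(2p)=1/8$, H\"older's inequality gives
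\begin{equation}\label{eq:heat}
 \|H_sg\|_\infty\le Cs^{-1/8},\qquad\|h_s\|_\infty\le Cs^{-9/8},\qquad\|\nabla h_s\|_\infty\le Cs^{-13/8}.
\end{equation}
For $\eps\in(0,t]$, freeze the diffusion coefficient at time $r=t-\eps$ by setting
\[
 Z=\bar Y_r+\int_r^t\sigma(\bar Y_{\un u\wedge r})\,\dd B_u .
\]
For $u\in[r,t]$, the difference $\bar Y_{\un u}-\bar Y_{\un u\wedge r}$ is either zero or an increment of $\bar Y$ over a time at most $\eps$. Its second moment is thus at most $C\eps$. As $\sigma$ is Lipschitz and $b$ is bounded, It\^o's isometry gives $\E|\bar Y_t-Z|\le C\eps$.

Given the past up to time $r$, the vector $Z$ is Gaussian with covariance at least $c_0\eps I$. Its law is therefore the convolution of $\mathcal N(0,c_0\eps I)$ with a probability measure, so that $|\E[h_s(Z)]|\le\|H_{c_0\eps}h_s\|_\infty=\|h_{s+c_0\eps}\|_\infty$. By~\eqref{eq:heat},
\[
 |\E[h_s(\bar Y_t)]|\le\|\nabla h_s\|_\infty\,\E|\bar Y_t-Z|+\|h_{s+c_0\eps}\|_\infty\le C\big(\eps s^{-13/8}+\eps^{-9/8}\big).
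\]
For $s\in(0,t]$ we choose $\eps=t^{1/4}s^{3/4}$, and obtain
\[
 |\E[g(\bar Y_t)]|\le Ct^{-1/8}+C\int_0^t\big(t^{1/4}s^{-7/8}+t^{-9/32}s^{-27/32}\big)\dd s\le Ct^{-1/8}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Lp}}

We may assume that $g\ge0$. Define stopping times $n_i$ and variables $S_i$ by $n_0=0$ and
\[
 n_{i+1}=\min\{k>n_i:\ \theta_k=1\text{ or }\Gamma_k\ge\Gamma_{n_i}+1\},\qquad S_i=\sum_{n_i\le k<n_{i+1}}\gamma_{k+1}\,g(X_k).
\]
The $S_i$ are uniformly bounded, and $S_i$ is $\F_{n_{i+1}}$-measurable.

Work on $\{n_i=j\}$, conditionally on $\F_j$. Until the index $n_{i+1}$, excluded, $X_{j+l}$ coincides with $\bar Y_{t_l}$, where $\bar Y$ is the scheme without redistribution started from $X_j$ on the grid $t_l=\Gamma_{j+l}-\Gamma_j$. Therefore
\[
 \E[S_i\mid\F_j]\le\sum_{l:\,t_l<1}(t_{l+1}-t_l)\,\E[g(\bar Y_{t_l})\mid\F_j].
\]
Let $\bar\gamma_j=\sup_{k>j}\gamma_k$. The terms with $t_l<\bar\gamma_j$ contribute at most $2\bar\gamma_j\|g\|_\infty$. For the others we have $t_{l+1}\le2t_l<2$, so by Lemma~\ref{lem:density} they contribute at most $C\|g\|_p\int_0^2(t/2)^{-1/8}\dd t$. Hence
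\[
 \E[S_i\mid\F_{n_i}]\le C\|g\|_p+2\bar\gamma_{n_i}\|g\|_\infty .
\]
Since $\bar\gamma_{n_i}\to0$, \ref{F1} gives $\limsup_{I\to+\infty}I^{-1}\sum_{i<I}S_i\le C\|g\|_p$ almost surely.

Finally, let $I_n$ be the number of $i$ with $n_i<n$. Each piece ends with a redistribution or lasts at least one unit of time, so $I_n\le1+N_n+\Gamma_n$. Moreover $I_n\to+\infty$ and $\Gamma_n\mu_n(g)\le\sum_{i<I_n}S_i$. By Proposition~\ref{prop:jumps}, $\limsup_n\mu_n(g)\le(1+\Lambda)\,C\|g\|_p$.\qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{Comparison between $\mu_n$ and its past}

\begin{prop}[Green identity]\label{prop:green}
For each bounded and measurable $f:D\to\R$,
\begin{equation}\label{eq:green}
 \Gamma_n\mu_n(f)=\sum_{k=1}^n\theta_k\,\mu_k(Af)+o(\Gamma_n).
\end{equation}
In particular, almost surely,
\begin{equation}\label{eq:sign}
 \liminf_{n\to+\infty}\mu_n(Af)\ge0\quad\Longrightarrow\quad\liminf_{n\to+\infty}\mu_n(f)\ge0 .
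\end{equation}
\end{prop}

\begin{proof}
Let $\eps>0$. By \ref{F2}, there is $\phi\in\C_c^\infty(\R^d)$ such that
\[
 \|f+L\phi\|_{L^p(D)}\le\eps\qquad\text{and}\qquad|\phi-Af|\le\eps\ \text{ on }\overline D .
\]
Then $|\phi|\le\eps$ on $\partial D$, so the open set $D\cup\{|\phi|<2\eps\}$ contains $\overline D$. Multiplying $\phi$ by a cutoff supported in this set and equal to $1$ near $\overline D$, we may also assume that $|\phi|\le2\eps$ outside $D$. When $\theta_k=1$, the jump $\phi(X_k)-\phi(X_k^-)$ is then within $3\eps$ of $Af(X_k)$, and~\eqref{eq:balance} yields
\[
 \Big|\Gamma_n\mu_n(f)-\sum_{k=1}^n\theta_kAf(X_k)\Big|\le\Gamma_n\mu_n(|f+L\phi|)+3\eps N_n+o(\Gamma_n).
\]
By Propositions~\ref{prop:jumps} and~\ref{prop:Lp}, the right-hand side is at most $C\eps\Gamma_n+o(\Gamma_n)$. Letting $\eps\to0$ along a sequence shows that the left-hand side is $o(\Gamma_n)$. Since $Af$ is Lipschitz and $N_n=O(\Gamma_n)$, \eqref{eq:green} now follows from~\eqref{eq:restart}.

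If $\liminf_n\mu_n(Af)\ge0$, then for every $\eps>0$ the sum in~\eqref{eq:green} is at least $-\eps N_n-O(1)$. Hence $\liminf_n\mu_n(f)\ge-\eps\Lambda$, which proves~\eqref{eq:sign}.
\end{proof}

\subsection{Iterates of the Green operator}

\begin{lem}[Sign of the iterates]\label{lem:iterates}
Let $f:D\to\R$ be bounded and measurable, with $\mu^\star(f)>0$. There is a deterministic $m\ge1$ such that $\liminf_n\mu_n(A^mf)\ge0$ almost surely.
\end{lem}

\begin{proof}
Let $a=\mu^\star(f)/2$. By \ref{F3}, there is $T>0$ such that $P_t(f-a)\ge0$ on $D$ for all $t\ge T$. By the semigroup property, as in~\cite[Proposition~3.1]{BCV},
\[
 A^mf-aA^m1=\int_0^{+\infty}\frac{t^{m-1}}{(m-1)!}\,P_t(f-a)\,\dd t\ge-2\|f\|_\infty\frac{T^m}{m!}.
\]
The barrier $V$ vanishes on $\partial D$, so $V=A(-LV)\le KAV$ on $D$ by Dynkin's formula. Iterating this inequality gives $\|V\|_\infty A^m1\ge A^mV\ge K^{-m}V$. By Proposition~\ref{prop:jumps}, almost surely,
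\[
 \liminf_{n\to+\infty}\mu_n(A^mf)\ge\frac{a}{K^{m+1}\|V\|_\infty}-2\|f\|_\infty\frac{T^m}{m!},
\]
and the right-hand side is positive for large $m$.
\end{proof}

\subsection{Completion of the proof}

If $\mu^\star(f)>0$, take $m$ from Lemma~\ref{lem:iterates} and apply~\eqref{eq:sign} successively to $A^{m-1}f,\dots,Af,f$. This gives $\liminf_n\mu_n(f)\ge0$ almost surely. For a general bounded and measurable $f$, we use this for the functions $1/j\pm(f-\mu^\star(f))$, $j\ge1$, and conclude that $\mu_n(f)\to\mu^\star(f)$ almost surely.

In particular, $\mu_n(A1)\to\mu^\star(A1)=\E_{\mu^\star}[\tau_D]=1/\lambda^\star$. Since $N_n=O(\Gamma_n)$, the identity~\eqref{eq:green} with $f=1$ becomes
\[
 \Gamma_n=\frac{N_n}{\lambda^\star}+o(\Gamma_n).
\]
Thus $N_n/\Gamma_n\to\lambda^\star$ almost surely, and Theorem~\ref{theo:main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AFP} D.~Aldous, B.~Flannery and J.~L. Palacios. Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains. \emph{Probab. Engrg. Inform. Sci.} 2 (1988), 293--307.

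\bibitem{BBG} M.~Bena\"im, T.~Berah and P.~Germain. Selection principles for quasi-stationary distributions and reinforcement processes. arXiv:2606.25857, 2026.

\bibitem{BCV} M.~Bena\"im, N.~Champagnat and D.~Villemonais. Stochastic approximation of quasi-stationary distributions for diffusion processes in a bounded domain. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 726--739.

\bibitem{BCP} M.~Bena\"im, B.~Cloez and F.~Panloup. Stochastic approximation of quasi-stationary distributions on compact spaces and applications. \emph{Ann. Appl. Probab.} 28 (2018), 2370--2416.

\bibitem{BM} J.~Bertoin and M.~Minchev. Preferential relocations enhance survival for Markov chains with killing. arXiv:2605.29030, 2026.

\bibitem{CCV} N.~Champagnat, K.~A. Coulibaly-Pasquier and D.~Villemonais. Criteria for exponential convergence to quasi-stationary distributions and applications to multi-dimensional diffusions. In \emph{S\'eminaire de Probabilit\'es XLIX}, Springer, 2018. Numbering as in arXiv:1603.07909.

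\bibitem{CMM} P.~Collet, S.~Mart\'inez and J.~San Mart\'in. \emph{Quasi-Stationary Distributions}. Springer, 2013.

\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GK} I.~Gy\"ongy and N.~V. Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} 105 (1996), 143--158. Revised version: arXiv:2107.14384.

\bibitem{JM} L.~Journel and P.~Monmarch\'e. Uniform convergence of the Fleming--Viot process in a hard killing metastable case. arXiv:2207.02030, 2022.

\bibitem{Kry} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LP} D.~Lamberton and G.~Pag\`es. Recursive computation of the invariant distribution of a diffusion. \emph{Bernoulli} 8 (2002), 367--405.

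\bibitem{PR} F.~Panloup and J.~Reygner. Asymptotically unbiased approximation of the QSD of diffusion processes with a decreasing time step Euler scheme. arXiv:2308.16196, 2023.

\bibitem{Rom} M.~Romito. A simple method for the existence of a density for stochastic evolutions with rough coefficients. \emph{Electron. J. Probab.} 23 (2018). arXiv:1707.05042.

\bibitem{Wil} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
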